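\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\calB}{\mathcal B}
\newcommand{\calW}{\mathcal W}
\newcommand{\bB}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The extremal distribution of Bloch functions]{The Bloch--Carleson measure problem for all rearrangement invariant targets: The extremal distribution in one and several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

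\begin{abstract}
Given a positive measure $\mu$ on the unit disc, we determine the largest possible distribution function $\mu\{|f|>t\}$ of a normalized Bloch function, up to absolute constants in the height and in the measure. We also construct one Bloch function that attains it at all heights. This characterizes the embedding
$$
\id:\calB\longrightarrow X(\mu)
$$
for every rearrangement invariant quasi-normed space $X$. For $X=L^p$ it gives an explicit formula for the norm, with constants independent of $p\ge1$. The same results hold on strongly pseudoconvex domains, on convex domains of finite type, and on pseudoconvex domains of finite type in $\C^2$. The proof rests on a concentration inequality for the Bergman projection and on a gluing argument that uses mixtures of conditioned measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A holomorphic function $f$ on the unit disc $\D$ belongs to the Bloch space $\calB$ if $(1-|z|^2)|f'(z)|$ is bounded. The \emph{$p$-Bloch--Carleson measure problem} is to describe the positive Borel measures $\mu$ for which
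\begin{equation}\label{eq:embedding}
\id:\calB\longrightarrow L^p(\mu),\qquad 0<p<\infty,
\end{equation}
is bounded or compact.

Write $L(z)=\log(e/(1-|z|))$. Girela, Pel\'aez, P\'erez-Gonz\'alez and R\"atty\"a \cite{GPPR} showed that $L\in L^p(\mu)$ is sufficient for boundedness and that $\sqrt L\in L^p(\mu)$ is necessary. Bao, Du, Wulan and Zhu \cite{BDWZ} related the problem to Green potentials. Hu and Zhou \cite{HZ} characterized \eqref{eq:embedding} for every $p$ by a capacity, defined through semidefinite programs attached to the dyadic Carleson tents.

Two recent papers replace this capacity by explicit quantities. Bao, Sun and Wang \cite{BSW} proved that \eqref{eq:embedding} is bounded if and only if it is compact, and if and only if $\sqrt L+B_\mu\in L^p(\mu)$. Here $B_\mu(z)$ adds up the relative imbalances of $\mu$ between the two halves of the dyadic tents containing $z$, averaged over rotations of the grid. Cao, Li and Zhou \cite{CLZ} gave criteria that involve no grid. They also showed that $B_\mu$ may be replaced by the modulus of the Bloch function $P(\operatorname{sgn}P\mu)$, where $P$ is the Bergman projection.

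\begin{rem}\label{rem:questions}
Two questions remain after these results.

First, they compare one moment at a time, with constants depending on $p$. For arclength on a circle $|z|=r$ much more is known: Bloch functions have Gaussian tails with variance $O(L(r))$, by the work of Makarov \cite{Makarov}; see also \cite{Hedenmalm}. \textit{For an arbitrary measure, how large can $\mu\{|f|>t\}$ be, and is one function extremal for all $t$?}

Second, the proofs in \cite{HZ,BSW,CLZ} use the geometry of arcs. The last two also use the fact that suitable real sums over arcs are real parts of Bloch functions, up to bounded errors. This depends on harmonic conjugation, which is not available in $\C^n$ for $n\ge2$. \textit{What is the criterion in several variables?}
\end{rem}

We answer both questions. Compared with \cite{HZ,BSW,CLZ}, the gain is the following.
\begin{enumerate}
\item We determine the extremal distribution function itself. Thus $L^p$ may be replaced by any rearrangement invariant space, and the constants in the $L^p$ estimate do not depend on $p\ge1$. To our knowledge this is new in the disc.
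\item The results hold in every dimension, for the unit ball and for three classical families of pseudoconvex domains.
\end{enumerate}

\subsection{Shells and the associated potential}

Throughout, $\Omega\subset\C^n$, $n\ge1$, is a bounded domain with $C^\infty$ boundary which is strongly pseudoconvex, or convex of finite type, or pseudoconvex of finite type in $\C^2$. The first class contains the disc and the ball. Let $V$ be Lebesgue measure and let $\delta$ be the distance to $\partial\Omega$. After a dilation, $\max_\Omega\delta=\delta(z_0)=1$ for some $z_0$. The Bloch space $\calB$ of $\Omega$ consists of the holomorphic functions with
$$
\|f\|_\calB:=|f(z_0)|+\sup_\Omega\delta|\nabla f|<\infty .
$$
Let $K$ be the Bergman kernel of $\Omega$, and put
$$
Pg(z)=\int_\Omega K(z,w)g(w)\,dV(w),\qquad P^+g(z)=\int_\Omega|K(z,w)|g(w)\,dV(w).
$$
For a finite measure $\nu$ we define $P\nu$ and $P^+\nu$ in the same way, with $d\nu$ in place of $g\,dV$. The set
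$$
\bB:=\{Pg:\ |g|\le1\}
$$
contains the constant $1$ and is the unit ball of an equivalent norm on $\calB$; see Proposition~\ref{prop:rep}.

Let $\ell(z)$ be the integer $m\ge1$ with $2^{-m}<\delta(z)\le2^{1-m}$. In the disc, $\ell$ is comparable to $L$. The \emph{layers} and the \emph{shells} of $\Omega$ are
$$
A_m:=\{\ell=m\},\quad m\ge1,\qquad\qquad \Sigma_j:=\{2^j\le\ell<2^{j+1}\},\quad j\ge0 .
$$

\begin{defn}
The \emph{potential} of a finite positive measure $\nu$ on $\Omega$ is
$$
W_\nu(z):=\int_\Omega|K(z,w)|\,\frac{|P\nu(w)|}{P^+\nu(w)}\,dV(w),
$$
where $0/0=0$. Let $\mu$ be a positive Borel measure on $\Omega$ that is finite on compact sets, and put $\mu_j:=\one_{\Sigma_j}\mu$. The \emph{shell potential} and the \emph{profile} of $\mu$ are
$$
\calW_\mu:=\sum_{j\ge0}\one_{\Sigma_j}W_{\mu_j},\qquad
\Pi_\mu(t):=\mu\{\calW_\mu>t\}+\int_{\{\ell>t\}}e^{-t^2/\ell}\,d\mu,\quad t>0.
$$
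\end{defn}

No optimization is involved in these definitions. In the ball, $K(z,w)$ is a constant multiple of $(1-\langle z,w\rangle)^{-n-1}$, so they are fully explicit. The quotient $|P\nu|/P^+\nu$ lies in $[0,1]$, and it is small where the integral $P\nu$ has much cancellation. Since $P^+1$ is at most a constant multiple of $\ell$, so is $\calW_\mu$.

\subsection{Main results}

\begin{thm}[Extremal distribution]\label{thm:main}
For every positive Borel measure $\mu$ on $\Omega$ that is finite on compact sets, there is a function $f_\mu\in\bB$ such that, for all $f\in\bB$ and $t>0$,
\begin{align}
\mu\{|f|>Ct\}&\le C\,\Pi_\mu(t),\label{eq:upper}\\
\Pi_\mu(Ct)&\le C\,\mu\{1+|f_\mu|>t\}.\label{eq:lower}
\end{align}
Moreover, for every $\varepsilon>0$,
\begin{equation}\label{eq:extremal}
\mu\{|f|>(1+\varepsilon)t+C_\varepsilon\}\le C_\varepsilon\,\mu\{|f_\mu|>t\}.
\end{equation}
Here $C$ depends only on $\Omega$, and $C_\varepsilon$ only on $\Omega$ and $\varepsilon$.
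\end{thm}

By a \emph{rearrangement invariant quasi-norm} we mean a functional $\|\cdot\|_X$ on the nonnegative measurable functions on $(0,\infty)$, with values in $[0,\infty]$, that is homogeneous, monotone, equal on equimeasurable functions, and satisfies $\|u+v\|_X\le\kappa_X(\|u\|_X+\|v\|_X)$. We write $\|f\|_{X(\mu)}=\|f^*\|_X$, where $f^*$ is the decreasing rearrangement of $|f|$ with respect to $\mu$. Let
$$
\Theta_\mu(s):=\inf\{t>0:\Pi_\mu(t)\le s\},\qquad s>0 .
$$

\begin{thm}[Boundedness]\label{thm:ri}
For every $\mu$ as above and every rearrangement invariant quasi-norm,
$$
\|\id:\calB\to X(\mu)\|\simeq\|\Theta_\mu\|_X\simeq\|1\|_{X(\mu)}+\|f_\mu\|_{X(\mu)} .
$$
The constants depend only on $\Omega$ and $\kappa_X$.
\end{thm}

For the classical scales the criterion takes the following form. Recall that $u\in\exp L^\alpha(\mu)$ means that $\exp(c|u|^\alpha)\in L^1(\mu)$ for some $c>0$.

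\begin{cor}\label{cor:classical}
Let $\mu$ be finite, $0<p,\alpha<\infty$ and $0<q\le\infty$.
\begin{enumerate}
\item The embedding $\calB\to L^p(\mu)$ is bounded if and only if it is compact, and if and only if $\calW_\mu+\sqrt\ell\in L^p(\mu)$. For $p\ge1$,
\begin{equation}\label{eq:uniform}
\|\id:\calB\to L^p(\mu)\|\simeq\Big\|\calW_\mu+\sqrt{\ell\min\{p,\ell\}}\Big\|_{L^p(\mu)},
\end{equation}
with constants depending only on $\Omega$.
\item The embedding $\calB\to L^{p,q}(\mu)$ is bounded if and only if $\calW_\mu+\sqrt\ell\in L^{p,q}(\mu)$.
\item If $\alpha\le1$, the embedding $\calB\to\exp L^\alpha(\mu)$ is bounded if and only if $\calW_\mu+\ell^{1/(2-\alpha)}\in\exp L^\alpha(\mu)$. If $\alpha\ge1$, it is bounded if and only if $\ell\in\exp L^\alpha(\mu)$.
\end{enumerate}
\end{cor}

In the disc, the qualitative part of (1) is a variant of the results of \cite{BSW,CLZ}. For a fixed $p$, the shell potential may be replaced by $W_\mu$. In Theorem~\ref{thm:main} it may not. Both facts are proved in Section~\ref{sec:examples}.

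The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item Given $\nu$, we center the Bergman kernel with respect to $\nu$. Every $f\in\bB$ is then bounded by $W_\nu$ plus a fluctuation with Gaussian tails, and $P(\operatorname{sgn}P\nu)$ equals $W_\nu$ plus such a fluctuation.
\item Taking $\nu=\mu_j$ and using random Bloch functions, we solve the problem on one shell and at one height.
\item We condition $\mu$ on nearly optimal level sets, one for each shell and each height in a suitable sequence, and let $\nu$ be a mixture of the resulting probability measures. The function $P(\operatorname{sgn}P\nu)$ is then large on most of each of these sets.
\end{enumerate}

Several ingredients come from earlier work. The splitting of a Bloch function into a drift and a centered part appears in \cite{BSW,CLZ}. The test function $P(\operatorname{sgn}P\nu)$ is from \cite{CLZ}. So is the grouping of scales into blocks of doubling length, and Proposition~\ref{prop:conc} follows the scheme of \cite[Lemma~2.5]{CLZ}, which treats kernels supported in boxes of the disc. The use of random series for lower bounds is classical; see \cite{GPPR}, and \cite{Doubtsov} for the ball. The main new points are the shell potential and step (3).

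\begin{rem}
The estimate \eqref{eq:extremal} refers to the norm with unit ball $\bB$, and we do not claim the factor $1+\varepsilon$ for other norms. The proofs apply to any smoothly bounded domain with the properties (K1)--(K4) of Section~\ref{sec:kernel}. They do not cover general pseudoconvex domains of finite type.
\end{rem}

Section~\ref{sec:kernel} collects the kernel estimates, and Section~\ref{sec:conc} contains the concentration inequality. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and its consequences in Section~\ref{sec:bounded}. Section~\ref{sec:examples} treats the potential $W_\mu$ and gives two examples.

We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$. Unless we say otherwise, the constants $c,C>0$ depend only on $\Omega$ and may vary between occurrences.

\section{Kernel estimates and the representation of Bloch functions}\label{sec:kernel}

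\subsection{Known estimates}

There are an integer $m_0$ and a symmetric quasi-metric $d$ on the collar $\Omega_0=\{\ell>m_0\}$ with the properties below. We denote by $\kappa$ the constant in its triangle inequality, by $B(z,t)\subset\Omega_0$ its balls, and by $v(z,t)$ their volumes. Put
$$
D(z,w):=d(z,w)+\delta(z)+\delta(w)\quad\text{if }z,w\in\Omega_0,\qquad D(z,w):=1\quad\text{otherwise}.
$$
In (K1)--(K3), all points lie in $\Omega_0$.
\begin{itemize}
\item[(K1)] $d(z,w)\lesssim|z-w|$, $\ \delta(w)\lesssim\delta(z)+d(z,w)$, and $v(z,2t)\lesssim v(z,t)$.
\item[(K2)] $|K(z,w)|\lesssim v(z,D(z,w))^{-1}$ and $K(z,z)\gtrsim v(z,\delta(z))^{-1}$.
\item[(K3)] There is $\eta>0$ such that, whenever $d(z,z')\le c\,d(z,w)$,
$$
|K(z,w)-K(z',w)|\lesssim\Big(\frac{d(z,z')}{d(z,w)}\Big)^{\eta}\frac1{v(z,d(z,w))}.
$$
\item[(K4)] $K$ is bounded on $E\times\Omega$ for every compact $E\subset\Omega$. If $U\Subset U'$ are open subsets of $\C^n$, if $u,\bar\partial u\in L^2(\Omega)$, and if $u$ is holomorphic in $U'\cap\Omega$, then $|u-Pu|\le C_{U,U'}\|\bar\partial u\|_{L^2}$ on $U\cap\Omega$.
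\end{itemize}
The quasi-metric and the upper estimates are due to McNeal \cite{McNealSIO,McNealConvex,McNealScaling}; see also \cite{Fefferman,NRSW} and the summary in \cite[Section~2]{HWW}. For the lower bound on the diagonal in the three classes, see \cite{Fefferman}, \cite{McNealConvex} and \cite{Catlin89}. Property (K4) follows from Kohn's formula for $P$ and the local regularity of the $\bar\partial$-Neumann problem on domains of finite type \cite{Catlin87}; see \cite{Boas} and \cite[Chapter~3]{Straube}. In the disc one takes $d(z,w)=|z-w|$.

We note two consequences of (K1). First,
\begin{equation}\label{eq:dD}
d(z,w)\simeq D(z,w)\qquad\text{if }z,w\in\Omega_0\text{ and }\delta(z)\le c\,\delta(w).
\end{equation}
Second,
\begin{equation}\label{eq:thin}
V\big(B(z,t)\cap\{\delta\le s\}\big)\lesssim\frac st\,v(z,t),\qquad 0<s\le t\lesssim1 .
\end{equation}
This is trivial if $s\ge ct$. Otherwise, move the set on the left along the inner normals by the distances $2ks$, where $k$ is an integer with $0\le k\le ct/s$. The images are disjoint, have comparable volumes, and lie in $B(z,Ct)$.

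\subsection{Integrals over layers}

Put
$$
\tau_m(z):=\min\{1,2^{(\ell(z)-m)/4}\}.
$$
Note that $2^mD(z,u)\ge1$ for $u\in A_m$.

\begin{lem}\label{lem:layers}
For all $z,w\in\Omega$ and $m\ge1$,
\begin{gather}
\int_{A_m}|K(z,u)|\,\big(2^mD(z,u)\big)^{1/4}\,dV(u)\lesssim\tau_m(z),\label{eq:size}\\
\sum_{i\le m}\int_{A_i}|K(z,u)-K(w,u)|\,dV(u)\lesssim\log\big(2+2^mD(z,w)\big).\label{eq:osc}
\end{gather}
\end{lem}

\begin{proof}
If $z\notin\Omega_0$ or $m\le m_0$, then \eqref{eq:size} follows from (K4) and $V(A_m)\lesssim2^{-m}$. Otherwise, consider the part of $A_m$ on which $2^i\le2^mD(z,u)<2^{i+1}$. It is empty unless $i\ge\max\{0,m-\ell(z)\}$, and by \eqref{eq:thin} its volume is $\lesssim2^{-i}v(z,2^{i-m})$. By (K2) it contributes $\lesssim2^{-3i/4}$ to the integral. Summing over $i$ gives \eqref{eq:size}. In this case we have proved \eqref{eq:size} with the majorant $v(z,D(z,u))^{-1}$ in place of $|K(z,u)|$.

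Each term in \eqref{eq:osc} is bounded, by \eqref{eq:size}. Fix a small $c>0$. The number of indices $i\le m$ with $i\le m_0$ or $2^iD(z,w)\ge c$ is $\lesssim\log(2+2^mD(z,w))$. For any other $i$ and $u\in A_i$, the points $z,w,u$ lie in $\Omega_0$, and $d(z,u)\simeq D(z,u)\ge2^{-i}$ by \eqref{eq:dD}. Hence (K3) gives
$$
|K(z,u)-K(w,u)|\lesssim\big(2^iD(z,w)\big)^\eta\,v(z,D(z,u))^{-1}.
$$
The corresponding term is therefore $\lesssim(2^iD(z,w))^\eta$, and these terms have a bounded sum.
\end{proof}

Summing \eqref{eq:size} over the layers, we obtain
\begin{equation}\label{eq:tail}
P^+1\lesssim\ell,\qquad\text{and}\qquad P^+\one_{\{\ell\ge m\}}(z)\lesssim1\quad\text{if }m\ge\ell(z).
\end{equation}

\subsection{Representation and growth}

The next proposition is known, and the second half of its proof is Bell's construction \cite{Bell}. We need it also for functions that are not holomorphic.

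\begin{prop}\label{prop:rep}
Every $f\in\bB$ satisfies $\|f\|_\calB\lesssim1$. Conversely, if $u\in C^1(\Omega)$, $|u|\le\ell$ and $\delta|\nabla u|\le1$, then $Pu\in C\bB$. In particular, $\bB$ is the unit ball of an equivalent norm on $\calB$.
\end{prop}

\begin{proof}
Let $f\in\bB$ and $|w-z|\le\delta(z)/2$, so that $D(z,w)\lesssim\delta(z)$ and $\ell(w)\le\ell(z)+1$. Then \eqref{eq:osc} with $m=\ell(z)$ and \eqref{eq:tail} give $|f(z)-f(w)|\lesssim1$. The first claim follows from Cauchy's estimates and the bound $|f(z_0)|\lesssim1$.

Let $\rho$ be a smooth defining function for $\Omega$. Choose $\chi_k\in C^\infty(\overline\Omega)$ with $\sum_k\chi_k\partial_k\rho=1$ near $\partial\Omega$, where $\partial_k=\partial/\partial z_k$. The functions $\rho\chi_ku$ are $O(\delta\ell)$ and their gradients are $O(\ell)$, so they belong to $W_0^{1,2}(\Omega)$. Integration by parts shows that $\partial_k(\rho\chi_ku)$ is orthogonal to the Bergman space. Thus $Pu=Pg$, where
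$$
g:=u-\sum_k\partial_k(\rho\chi_ku)=\Big(1-\sum_k\chi_k\partial_k\rho\Big)u-\rho\sum_k\partial_k(\chi_ku),
$$
and $|g|\lesssim1$. Finally, a Bloch function satisfies $|f|\lesssim\ell\,\|f\|_\calB$ and $Pf=f$.
\end{proof}

For the disc and the ball, the following lemma is a classical computation.

\begin{lem}\label{lem:growth}
We have $P^+1\gtrsim\ell$ on $\Omega$.
\end{lem}

\begin{proof}
Since $P^+1\ge P1=1$, it suffices to consider points close to the boundary. Cover $\partial\Omega$ by finitely many small Euclidean balls $U$. For each of them choose a concentric ball $U'\Supset U$, a unit vector $e$ and a small $t_0>0$ such that $z+te\in\Omega$ and $\delta(z+te)\simeq\delta(z)+t$ for $z\in U'\cap\Omega$ and $0<t\le t_0$.

By (K1) and \eqref{eq:thin}, $v(w,\delta(w))\lesssim(\delta(w)/s)\,v(w,s)$ for $\delta(w)\le s\lesssim1$. Hence (K2) gives
$$
|K(\zeta,w)|\lesssim K(w,w)\,\frac{\delta(w)}{\delta(w)+\delta(\zeta)},\qquad\zeta,w\in\Omega_0 .
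$$
Fix $a\in U\cap\Omega$. For each $t\in[\delta(a),t_0]$ that is a power of $2$, put
$$
h_t(z):=\frac{K(z+te,a+te)}{K(a+te,a+te)},\qquad z\in U'\cap\Omega .
$$
Then $h_t(a)=1$. By the preceding inequality and Cauchy's estimates,
$$
|h_t|\lesssim\frac{t}{t+\delta},\qquad|\nabla h_t|\lesssim\frac{t}{(t+\delta)^2}.
$$
So $h=\sum_th_t$ satisfies $|h|\lesssim\ell$, $\delta|\nabla h|\lesssim1$ and $h(a)\ge\ell(a)-C$.

Let $u=\chi h$, where $\chi\in C_c^\infty(U')$ equals $1$ near $\overline U$. Then $Pu\in C\bB$ by Proposition~\ref{prop:rep}. Since $\|\bar\partial u\|_{L^2}\lesssim1$, property (K4) gives $|Pu(a)-h(a)|\lesssim1$. Therefore $\ell(a)-C\le|Pu(a)|\lesssim P^+1(a)$.
\end{proof}

\section{Concentration of the centered projection}\label{sec:conc}

In this section $\nu$ is an arbitrary finite positive measure on $\Omega$. Put
$$
b_\nu:=\frac{\overline{P\nu}}{P^+\nu},\qquad\phi(z,w):=K(z,w)-b_\nu(w)|K(z,w)| .
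$$
Then $|b_\nu|\le1$, $W_\nu=P^+|b_\nu|$, and
\begin{equation}\label{eq:meanzero}
\int_\Omega\phi(z,w)\,d\nu(z)=0\qquad\text{for every }w\in\Omega .
\end{equation}
Since $|\phi|\le2|K|$ and $|\phi(z,u)-\phi(w,u)|\le2|K(z,u)-K(w,u)|$, Lemma~\ref{lem:layers} also holds for $\phi$. Define the \emph{centered projection}
$$
T_\nu g(z):=\int_\Omega\phi(z,w)g(w)\,dV(w)=Pg(z)-P^+(b_\nu g)(z).
$$
Let $g_\nu:=P\nu/|P\nu|$, with the value $0$ where $P\nu=0$. Then $b_\nu g_\nu=|b_\nu|$. Consequently, at every point of $\Omega$,
\begin{equation}\label{eq:split}
|Pg|\le W_\nu+|T_\nu g|\quad\text{if }|g|\le1,\qquad\text{and}\qquad Pg_\nu=W_\nu+T_\nu g_\nu .
\end{equation}
By \eqref{eq:tail}, for $|g|\le1$ we also have
\begin{equation}\label{eq:deep}
|T_\nu g|\lesssim2^j\quad\text{and}\quad\big|T_\nu(g\one_{\{\ell\ge2^{j+1}\}})\big|\lesssim1\qquad\text{on }\Sigma_j .
\end{equation}

\begin{prop}\label{prop:conc}
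There is $\lambda_0>0$, depending only on $\Omega$, with the following property. Let $|g|\le1$ vanish outside $A_a\cup\dots\cup A_{a+N-1}$, and let $F$ be the real or the imaginary part of $T_\nu g$. Then
\begin{equation}\label{eq:cosh}
\int_\Omega(\cosh\lambda F-1)\,d\nu\le e^{C\lambda^2N}\int_\Omega\tau_a\,d\nu,\qquad0<\lambda\le\lambda_0 .
\end{equation}
Consequently, for $2\le q<\infty$,
\begin{equation}\label{eq:Lq}
\int_\Omega|T_\nu g|^q\,d\nu\le C_qN^{q/2}\int_\Omega\tau_a\,d\nu .
\end{equation}
\end{prop}

\begin{proof}
Replacing $g$ by $-ig$ if necessary, we may assume that $F=\re T_\nu g$. Put
$$
F_m:=\re T_\nu(g\one_{A_m}),\qquad S_m:=F_a+\dots+F_m,\qquad S_{a-1}:=0 .
$$
By \eqref{eq:size}, $|F_m|\lesssim\tau_m$. We use the elementary inequalities
\begin{gather}
\cosh(x+y)\le\cosh x+y\sinh x+y^2\cosh x\qquad(|y|\le1),\label{eq:el1}\\
|\sinh(x+y)-\sinh x|\le|y|e^{|y|}\cosh x .\label{eq:el2}
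\end{gather}

Fix $m$ and write $S=S_{m-1}$. For $w\in A_m$ and $z\in\Omega$, \eqref{eq:osc} gives
$$
|S(z)-S(w)|\lesssim\log\big(2+2^mD(z,w)\big).
$$
If $\lambda_0$ is small, \eqref{eq:el2} therefore yields
$$
|\sinh\lambda S(z)-\sinh\lambda S(w)|\lesssim\lambda\,\big(2^mD(z,w)\big)^{1/4}\cosh\lambda S(z).
$$
By Fubini's theorem and \eqref{eq:meanzero},
$$
\int_\Omega F_m\sinh\lambda S\,d\nu=\re\int_{A_m}g(w)\int_\Omega\phi(z,w)\big[\sinh\lambda S(z)-\sinh\lambda S(w)\big]\,d\nu(z)\,dV(w).
$$
Insert the preceding bound and integrate first in $w$, using \eqref{eq:size}. This gives
$$
\Big|\int_\Omega F_m\sinh\lambda S\,d\nu\Big|\lesssim\lambda\int_\Omega\tau_m\cosh\lambda S\,d\nu .
$$
Now apply \eqref{eq:el1} with $x=\lambda S$ and $y=\lambda F_m$. Since $\tau_m\le\tau_a\le1$,
$$
\int_\Omega(\cosh\lambda S_m-\cosh\lambda S_{m-1})\,d\nu\le C\lambda^2\int_\Omega\tau_m\cosh\lambda S_{m-1}\,d\nu\le C\lambda^2I_{m-1},
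$$
where $I_m:=\int_\Omega(\cosh\lambda S_m-1+\tau_a)\,d\nu$. Thus $I_m\le(1+C\lambda^2)I_{m-1}$. Since $I_{a-1}=\int_\Omega\tau_a\,d\nu$, this proves \eqref{eq:cosh}.

For \eqref{eq:Lq}, take $\lambda=\lambda_0N^{-1/2}$ and use $|x|^q\le C_q(\cosh x-1)$.
\end{proof}

\section{Proof of the distribution theorem}\label{sec:proof}

Fix $\mu$. Each shell is relatively compact, so each $\mu_j$ is finite. For $t>0$ put
$$
M_j(t):=\sup_{f\in\bB}\mu_j\{|f|>t\},\qquad
G_j(t):=\begin{cases}e^{-t^2/2^j}\mu(\Sigma_j),&t<2^j,\\0,&t\ge2^j.\end{cases}
$$
Directly from the definitions, $\Pi_\mu=\sum_j\Pi_{\mu_j}$ and
\begin{equation}\label{eq:profile}
\mu_j\{W_{\mu_j}>t\}+G_j(t)\le\Pi_{\mu_j}(t)\le\mu_j\{W_{\mu_j}>t\}+G_j(t/2).
\end{equation}

\subsection{Random Bloch functions}

\begin{lem}\label{lem:random}
There are $c_0>0$ and $j_0$, depending only on $\Omega$, such that
$$
M_j(t)\ge c_0\exp\Big(-\frac{t^2}{c_02^j}\Big)\mu(\Sigma_j),\qquad j\ge j_0,\quad0<t\le c_02^j .
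$$
\end{lem}

\begin{proof}
Let $\theta>0$ be a small constant, to be fixed below. For $m>m_0$, let $\{w_{m,i}\}_i$ be a maximal $\theta2^{-m}$-separated subset of $A_m$, and put $E_{m,i}=B(w_{m,i},\theta2^{-m}/(2\kappa))$. For fixed $m$ these balls are disjoint, and $\delta\simeq2^{-m}$ on them by (K1). Hence $\sum_{m,i}\one_{E_{m,i}}\le Q$ for some constant $Q$. If $\epsilon_{m,i}$ are independent random signs, then
$$
h:=Q^{-1}\sum_{m,i}\epsilon_{m,i}P\one_{E_{m,i}}\in\bB,
$$
and the series converges absolutely at every point.

Choose $m_1>m_0$ so that \eqref{eq:dD} applies whenever $\ell(z)\ge\ell(w)+m_1$. Let $z\in\Sigma_j$ with $j$ large. By \eqref{eq:size} and Lemma~\ref{lem:growth}, there are at least $c2^j$ indices $m$ with
$$
m_1\le m\le\ell(z)-m_1\qquad\text{and}\qquad\int_{A_m}|K(z,w)|\,dV(w)\ge c .
$$
Fix such an $m$. By \eqref{eq:size}, at least half of this integral comes from the set where $D(z,w)\le C2^{-m}$. So there is $w_0\in A_m$ with
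$$
d(z,w_0)\simeq2^{-m},\qquad|K(z,w_0)|\gtrsim v(z,2^{-m})^{-1},
$$
where the constants do not depend on $\theta$. Choose $i$ with $d(w_0,w_{m,i})<\theta2^{-m}$. By (K3) and the Hermitian symmetry of $K$, for $w\in E_{m,i}$ we have
$$
|K(z,w)-K(z,w_0)|\lesssim\theta^\eta\,v(z,2^{-m})^{-1}.
$$
Fix $\theta$ so small that the left side is at most $|K(z,w_0)|/2$. Then
$$
|P\one_{E_{m,i}}(z)|\ge\tfrac12|K(z,w_0)|\,V(E_{m,i})\gtrsim1 .
$$

It follows that one of the real series $\re h(z)$ and $\operatorname{Im}h(z)$ has $k\simeq2^j$ coefficients of modulus at least $c$. Kahane's contraction principle \cite[Theorem~4.4]{LT} says that decreasing the moduli of the coefficients of a real Rademacher sum increases its tail probabilities by at most a factor $2$. Hence
$$
\mathbb P\{|h(z)|>t\}\gtrsim\mathbb P\{c|\epsilon_1+\dots+\epsilon_k|>t\}.
$$
By Stirling's formula, $\mathbb P\{|\epsilon_1+\dots+\epsilon_k|>x\}\gtrsim e^{-Cx^2/k}$ for $0\le x\le k/2$. Integrating in $z$ with respect to $\mu_j$, we obtain the stated lower bound for $\mathbb E\,\mu_j\{|h|>t\}$, which is at most $M_j(t)$.
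\end{proof}

\subsection{The problem on one shell}

\begin{prop}\label{prop:shell}
For every $j\ge0$,
$$
M_j(Ct)\le C\,\Pi_{\mu_j}(t)\quad(t>0),\qquad\text{and}\qquad\Pi_{\mu_j}(Ct)\le CM_j(t)\quad(t\ge1).
$$
\end{prop}

\begin{proof}
We first show that, for $|g|\le1$ and $t>0$,
\begin{equation}\label{eq:fluct}
\mu_j\{|T_{\mu_j}g|>C_1t\}\le C_1G_j(t).
\end{equation}
For $t\ge2^j$ the left side vanishes, by \eqref{eq:deep}. For $t\le2^{j/2}$ and $t<2^j$ the inequality is trivial, since $G_j(t)\ge e^{-1}\mu(\Sigma_j)$. Let $2^{j/2}<t<2^j$. Since $t>1$, \eqref{eq:deep} allows us to assume that $g$ vanishes where $\ell\ge2^{j+1}$. Apply \eqref{eq:cosh} with $a=1$, $N=2^{j+1}$ and $\lambda=\lambda_0t2^{-j}$. For every $R>0$, Chebyshev's inequality gives
$$
\mu_j\{|F|>Rt\}\lesssim\exp\big((C-\lambda_0R)\,t^22^{-j}\big)\mu(\Sigma_j),
$$
where $F$ is the real or the imaginary part of $T_{\mu_j}g$. Taking $R$ large proves \eqref{eq:fluct}.

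By \eqref{eq:split}, \eqref{eq:fluct} and \eqref{eq:profile},
$$
M_j\big((1+C_1)t\big)\le\mu_j\{W_{\mu_j}>t\}+C_1G_j(t)\lesssim\Pi_{\mu_j}(t).
$$
This is the first assertion.

Now let $t\ge1$. For a large constant $C_2$ we have
\begin{equation}\label{eq:GM}
G_j(C_2t)\le c_0^{-1}M_j(t).
\end{equation}
Indeed, the left side vanishes unless $C_2t<2^j$. In that case $j\ge j_0$ and $t\le c_02^j$, so Lemma~\ref{lem:random} applies. By \eqref{eq:split}, $W_{\mu_j}\le|Pg_{\mu_j}|+|T_{\mu_j}g_{\mu_j}|$. Hence \eqref{eq:fluct} and \eqref{eq:GM} give
$$
\mu_j\{W_{\mu_j}>(1+C_1C_2)t\}\le M_j(t)+C_1G_j(C_2t)\lesssim M_j(t).
$$
Together with \eqref{eq:GM} and \eqref{eq:profile}, this proves the second assertion.
\end{proof}

\subsection{One function for all shells and all heights}

The functions that nearly attain $M_j(t)$ depend on $j$ and $t$. We now replace them by a single function.

\begin{prop}\label{prop:glue}
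There is $f_\mu\in\bB$ such that, for all integers $j\ge0$ and $k\ge1$,
$$
\mu_j\big\{|f_\mu|>(k^2-C_3k)2^{j/2}\big\}\ge\tfrac14M_j(k^22^{j/2}),
$$
where $C_3$ depends only on $\Omega$.
\end{prop}

\begin{proof}
Choose $g_{j,k}$ with $|g_{j,k}|\le1$ so that the set
$$
H_{j,k}:=\Sigma_j\cap\{|Pg_{j,k}|>k^22^{j/2}\}
$$
satisfies $\mu(H_{j,k})\ge\frac12M_j(k^22^{j/2})$. Let $\nu_{j,k}$ be the restriction of $\mu$ to $H_{j,k}$, normalized to have mass $1$. If $\mu(H_{j,k})=0$ there is nothing to prove for this pair, and we put $\nu_{j,k}=0$. Define
$$
\nu:=\sum_{j\ge0}\sum_{k\ge1}2^{-j/2}k^{-2}\nu_{j,k},\qquad f_\mu:=Pg_\nu .
$$
We claim that
\begin{equation}\label{eq:mix}
\|T_\nu g\|_{L^2(\nu_{j,k})}\lesssim k\,2^{j/2}\qquad\text{whenever }|g|\le1 .
\end{equation}

We have $\nu(\Sigma_j)\lesssim2^{-j/2}$. Moreover, $\tau_{2^i}\le2^{-2^{i-3}}$ on $\Sigma_j$ if $j\le i-2$. Hence
$$
\int_\Omega\tau_{2^i}\,d\nu\lesssim2^{-2^{i-3}}+\sum_{j\ge i-1}2^{-j/2}\lesssim2^{-i/2}.
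$$
The shell $\Sigma_i$ consists of $2^i$ layers, the first of which is $A_{2^i}$. So \eqref{eq:Lq} with $q=2$ gives $\|T_\nu(g\one_{\Sigma_i})\|_{L^2(\nu)}\lesssim2^{i/4}$. Since $\nu_{j,k}\le2^{j/2}k^2\nu$, it follows that
$$
\|T_\nu(g\one_{\Sigma_i})\|_{L^2(\nu_{j,k})}\lesssim k\,2^{j/4}2^{i/4}.
$$
Summing over $i\le j$ and using \eqref{eq:deep} for the remaining shells, we obtain \eqref{eq:mix}.

By the two parts of \eqref{eq:split},
$$
|f_\mu|\ge W_\nu-|T_\nu g_\nu|\ge|Pg_{j,k}|-|T_\nu g_{j,k}|-|T_\nu g_\nu| .
$$
By \eqref{eq:mix} and Chebyshev's inequality, $|T_\nu g_{j,k}|+|T_\nu g_\nu|\le C_3k2^{j/2}$ on a subset of $H_{j,k}$ of measure at least $\mu(H_{j,k})/2$. On this subset, $|f_\mu|>(k^2-C_3k)2^{j/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Summing the first inequality of Proposition~\ref{prop:shell} over $j$ gives \eqref{eq:upper}.

Let $f_\mu$ be the function of Proposition~\ref{prop:glue}, and fix $\varepsilon>0$. We show that
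\begin{equation}\label{eq:shellext}
M_j\big((1+\varepsilon)t+C_\varepsilon\big)\le C_\varepsilon\,\mu_j\{|f_\mu|>t\},\qquad j\ge0,\quad t>0 .
\end{equation}
There is $R=R(\varepsilon)>0$ such that for every $x\ge R$ some integer $k\ge1$ satisfies $x\le k^2-C_3k$ and $k^2\le(1+\varepsilon)x$. By Proposition~\ref{prop:glue},
\begin{equation}\label{eq:high}
M_j\big((1+\varepsilon)t\big)\le4\mu_j\{|f_\mu|>t\},\qquad t\ge R2^{j/2}.
\end{equation}
Choose $j_\varepsilon\ge j_0$ such that $(1+\varepsilon)R2^{j/2}\le c_02^j$ for $j\ge j_\varepsilon$. If $j\ge j_\varepsilon$ and $t<R2^{j/2}$, then \eqref{eq:high} and Lemma~\ref{lem:random} give
$$
\mu_j\{|f_\mu|>t\}\ge\tfrac14M_j\big((1+\varepsilon)R2^{j/2}\big)\ge\tfrac14c_0e^{-(1+\varepsilon)^2R^2/c_0}\mu(\Sigma_j).
$$
Since $M_j\le\mu(\Sigma_j)$, this proves \eqref{eq:shellext} for $j\ge j_\varepsilon$. If $j<j_\varepsilon$, every $f\in\bB$ satisfies $|f|\lesssim2^{j_\varepsilon}$ on $\Sigma_j$, so the left side of \eqref{eq:shellext} vanishes when $C_\varepsilon$ is large. Summing \eqref{eq:shellext} over $j$ gives \eqref{eq:extremal}.

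For $t\ge1$, the second inequality of Proposition~\ref{prop:shell} and \eqref{eq:shellext} with $\varepsilon=1$ give $\Pi_{\mu_j}(Ct)\le C\mu_j\{|f_\mu|>t\}$. For $t<1$ we have
$$
\Pi_{\mu_j}(Ct)\le2\mu(\Sigma_j)=2\mu_j\{1+|f_\mu|>t\}.
$$
Summing over $j$ gives \eqref{eq:lower}. \qed

\section{Boundedness and compactness}\label{sec:bounded}

\begin{proof}[Proof of Theorem~\ref{thm:ri}]
In terms of rearrangements, \eqref{eq:upper} and \eqref{eq:lower} give
$$
f^*(Cs)\le C\Theta_\mu(s)\quad(f\in\bB),\qquad\Theta_\mu(Cs)\le C\big(1^*(s)+f_\mu^*(s)\big).
$$
For any $u\ge0$, the function $u(\cdot/2)$ is equimeasurable with a sum of two disjointly supported functions, each equimeasurable with $u$. Hence $\|u(\cdot/2)\|_X\le2\kappa_X\|u\|_X$. By iteration,
$$
\sup_{f\in\bB}\|f\|_{X(\mu)}\lesssim\|\Theta_\mu\|_X\lesssim\|1\|_{X(\mu)}+\|f_\mu\|_{X(\mu)}\le2\sup_{f\in\bB}\|f\|_{X(\mu)},
$$
with constants depending on $\Omega$ and $\kappa_X$. Now apply Proposition~\ref{prop:rep}.
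\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
The function $\Pi_\mu$ is nonincreasing and right continuous, so it is the distribution function of $\Theta_\mu$. Write $G(t)=\int_{\{\ell>t\}}e^{-t^2/\ell}\,d\mu$.

(1) We have
$$
\|\Theta_\mu\|_{L^p}^p=\int_\Omega\big(\calW_\mu^p+J_p(\ell)\big)\,d\mu,\qquad J_p(m):=\int_0^mpt^{p-1}e^{-t^2/m}\,dt .
$$
Clearly $J_p(m)\le\min\{m^p,\Gamma(1+p/2)m^{p/2}\}$, and $J_p(m)\ge x^pe^{-x^2/m}$ for $0<x\le m$. For $p\ge1$, take $x=\sqrt{m\min\{p,m\}}$. Since $\Gamma(1+p/2)\le p^{p/2}$, we get $e^{-p}x^p\le J_p(m)\le x^p$. As $\kappa_X=1$, Theorem~\ref{thm:ri} gives \eqref{eq:uniform}. For $p<1$, the choice $x=\sqrt m$ gives $J_p(m)\simeq m^{p/2}$. This proves the criterion for boundedness, with a two-sided norm estimate.

Suppose that the criterion holds. The measure $\one_{\{\ell\ge2^j\}}\mu$ has the same shell potential as $\mu$ on $\{\ell\ge2^j\}$. Hence
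$$
\sup_{f\in\bB}\int_{\{\ell\ge2^j\}}|f|^p\,d\mu\le C_p\int_{\{\ell\ge2^j\}}\big(\calW_\mu+\sqrt\ell\big)^p\,d\mu\longrightarrow0\qquad(j\to\infty).
$$
By Montel's theorem, a bounded sequence in $\calB$ has a subsequence that converges locally uniformly to a Bloch function. By the last display, it converges in $L^p(\mu)$. So the embedding is compact.

(2) Let $N(t)=\mu\{\sqrt\ell>t\}$. Then
$$
e^{-1}N(t)\le G(t)\le N(t)+\sum_{i\ge0}e^{-4^i}N(2^{-i-1}t).
$$
Therefore $tG(t)^{1/p}$ and $tN(t)^{1/p}$ have comparable quasi-norms in $L^q(dt/t)$, with constants depending on $p$ and $q$. Now apply Theorem~\ref{thm:ri} with $X=L^{p,q}$.

(3) By \eqref{eq:upper} and \eqref{eq:lower}, the embedding is bounded if and only if $\calW_\mu\in\exp L^\alpha(\mu)$ and $G(t)\le Ae^{-at^\alpha}$ for some $a,A>0$. Let $\beta=\min\{\alpha,1\}$. For $t,R\ge1$,
$$
e^{-t^\alpha/R}\mu\{\ell>Rt^{2-\beta}\}\le G(t)\le\mu\{\ell>t^{2-\beta}\}+e^{-t^\alpha}\mu(\Omega).
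$$
Taking $R\ge2/a$, we see that the condition on $G$ is equivalent to $\ell^{1/(2-\beta)}\in\exp L^\alpha(\mu)$. For $\alpha\ge1$ this already implies the condition on $\calW_\mu$, because $\calW_\mu\lesssim\ell$.
\end{proof}

\section{The potential of the whole measure and two examples}\label{sec:examples}

\subsection{A fixed exponent}

\begin{prop}\label{prop:global}
Let $\mu$ be finite and $0<p<\infty$. Then
$$
\|\id:\calB\to L^p(\mu)\|\simeq\big\|W_\mu+\sqrt\ell\big\|_{L^p(\mu)},
$$
with constants depending only on $\Omega$ and $p$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $p$. The proof of Corollary~\ref{cor:classical} shows that $\|\sqrt\ell\|_{L^p(\mu)}\lesssim\|\id\|$. In view of \eqref{eq:split}, it remains to prove
\begin{equation}\label{eq:Tp}
\|T_\mu g\|_{L^p(\mu)}\lesssim\|\sqrt\ell\|_{L^p(\mu)},\qquad|g|\le1 .
\end{equation}
Define $x_i,y_j\ge0$ by $x_i^p=2^{ip/2}\int_\Omega\tau_{2^i}\,d\mu$ and $y_j^p=2^{jp/2}\mu(\Sigma_j)$. Since $\sum_i2^{ip/2}\tau_{2^i}\lesssim\ell^{p/2}$ pointwise,
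$$
\sum_ix_i^p+\sum_jy_j^p\lesssim\int_\Omega\ell^{p/2}\,d\mu .
$$
Let $q=2\max\{1,p\}$ and $\theta=p/q\le1/2$. For $i\le j$, H\"older's inequality and \eqref{eq:Lq} give
$$
\|T_\mu(g\one_{\Sigma_i})\|_{L^p(\mu_j)}\lesssim2^{i/2}(2^{-i/2}x_i)^\theta(2^{-j/2}y_j)^{1-\theta}\le2^{(i-j)/4}(x_i+y_j).
$$
By \eqref{eq:deep}, the shells with $i>j$ together contribute $\lesssim y_j$. Using Minkowski's and H\"older's inequalities if $p\ge1$, and the $p$-triangle inequality if $p<1$, we obtain
$$
\int_{\Sigma_j}|T_\mu g|^p\,d\mu\lesssim y_j^p+\sum_{i\le j}2^{(i-j)\min\{p,1\}/4}x_i^p .
$$
Summing over $j$ proves \eqref{eq:Tp}.
\end{proof}

\subsection{Two examples}

\subsubsection{Measures for which the logarithmic condition is sufficient}

The following extends the criterion for radial measures in \cite{GPPR}. It applies to every measure on the ball that is invariant under the maps $z\mapsto e^{is}z$, since $P\mu$ is then constant. It also applies on $\Omega$ to every probability measure that represents a point $a$, in the sense that $\int f\,d\mu=f(a)$ for all bounded holomorphic $f$. In that case $P\mu=K(\cdot,a)$.

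\begin{cor}
Let $\mu$ be finite with $P\mu$ bounded, and let $0<p<\infty$. Then $\calB\to L^p(\mu)$ is bounded if and only if $\int_\Omega\ell^{p/2}\,d\mu<\infty$.
\end{cor}

\begin{proof}
Write $W_\mu=\sum_mu_m$, where $u_m=P^+(|b_\mu|\one_{A_m})$. By \eqref{eq:size}, $u_m\lesssim1$. By Fubini's theorem,
$$
\int_\Omega u_m\,d\mu=\int_{A_m}|P\mu|\,dV\lesssim2^{-m}\|P\mu\|_\infty .
$$
So $\sum_m\|u_m\|_{L^q(\mu)}<\infty$ for every $1\le q<\infty$. Thus $W_\mu\in L^p(\mu)$, and Proposition~\ref{prop:global} applies.
\end{proof}

\subsubsection{The shells are needed in Theorem~\ref{thm:main}}

Let $\Omega=\D$ and $x=1-2^{-N}$. Let $\mu$ consist of unit masses at the two points $(1\pm i)/2$ and of the mass $8^{-N}$ at $x$. The contributions of the two unit masses to $P\mu(w)$ cancel at $w=1$. Hence, uniformly in $N$,
$$
|P\mu(w)|\lesssim|1-w|+2^{-N}\lesssim|1-x\overline w|,\qquad P^+\mu(w)\gtrsim1 .
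$$
It follows that $W_\mu(x)\lesssim\int_\D|1-x\overline w|^{-1}\,dV(w)\lesssim1$. At the other two atoms, $W_\mu\lesssim\ell\lesssim1$.

Take $t=N^{3/4}$ with $N$ large. If $\calW_\mu$ were replaced by $W_\mu$, the right side of \eqref{eq:upper} would be $C8^{-N}e^{-N^{3/2}/(N+1)}$. For $f(z)=c\log(1/(1-z))\in\bB$, the left side is $8^{-N}$. Thus \eqref{eq:upper} would fail for every fixed constant $C$.

\end{document}
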